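# A real-variable proof of the Noda–Shirai asymptotics for zeros of Gaussian power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noda and Shirai found the asymptotics of the expected number of zeros of a power series with stationary, finitely dependent Gaussian coefficients. Their proof tracks colliding complex roots by explicit radicals and Puiseux series. We prove all their asymptotic formulas, with constants and error terms, by one Taylor expansion and one real substitution. The argument also gives every divergent term, covers smooth spectral densities with zeros of finite order, and corrects three boundary cases of the original statements.

## 1. Known results and what is new

Let $(\xi_k)$ be a stationary, centered, circularly symmetric complex Gaussian sequence with
$$
\mathbb E[\xi_k\overline{\xi_l}]=\gamma(l-k),\qquad \gamma(l)=\int_{\mathbb T}e^{il\varphi}\,d\mu(\varphi),\qquad \gamma(0)=1,
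$$
where $\mathbb T=\mathbb R/2\pi\mathbb Z$. If $d\mu=w\,d\varphi/2\pi$, we call $w$ the spectral density. Finite dependence means that $w$ is a trigonometric polynomial.

Let $N(r)$ count the zeros of $f(z)=\sum_{k\ge0}\xi_kz^k$ in $|z|<r$. For independent coefficients ($w\equiv1$), one has $\mathbb EN(r)=r^2/(1-r^2)$; see Peres and Virág [PV]. Put
$$
\varepsilon=1-r^2,\qquad \delta(r)=\frac{r^2}{1-r^2}-\mathbb EN(r).
$$
All asymptotics are as $r\uparrow1$, and implied constants may depend on $w$.

The following theorem collects Theorems 1.1 and 1.3 and Corollary 1.5 of [NS]. The three places marked † correct those statements. Section 4 shows that the corrections are necessary.

**Theorem 1 (Noda–Shirai).**

**(a)** Let $w(\theta)=1+2a\cos\theta+2b\cos2\theta$. Let $\mathcal P\subset\mathbb R^2$ be the region of positive definiteness, that is, the set of $(a,b)$ for which $w\ge0$.

- **(I)** If $a^2/8+(b-1/4)^2=1/16$ and $1/6<b\le1/2$, then
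$$\delta(r)=\sqrt{\frac{2b}{6b-1}}\;\varepsilon^{-1/2}+O(1).$$
- **(II)** If $b=|a|-1/2$ and $-1/2<b<1/6$, then
$$\delta(r)=\frac12\sqrt{\frac{1-2b}{1-6b}}\;\varepsilon^{-1/2}+O(1).$$
At the endpoint $b=-1/2$ the same holds with the constant doubled.†
- **(III)** If $(a,b)=(\pm2/3,1/6)$, then $\delta(r)=2^{-5/4}\varepsilon^{-3/4}+O(\varepsilon^{-1/4})$.
- **(IV)** In the interior of $\mathcal P$, $\delta(r)=C(a,b)+O(\varepsilon)$, where $C(0,0)=0$ and $C(a,b)>0$ otherwise.

**(b)** Let $\gamma(l)=\binom{2n}{n+l}/\binom{2n}{n}$, so that $w(\theta)=|1+e^{i\theta}|^{2n}/\binom{2n}{n}$. For $n\ge2$,
$$
\delta(r)=\frac{\binom{2n-2}{n-1}^{1/(2n)}}{2n\sin\frac{\pi}{2n}}\;\varepsilon^{-\frac{2n-1}{2n}}+O\Big(\varepsilon^{-\frac{2n-3}{2n}}\Big).
$$
For $n=1$ the same holds with error $O(1)$.†

**(c)** Let $w$ be any trigonometric polynomial density other than $w\equiv1$.† Put $\alpha=1-1/(2k)$ if the largest order of a zero of $w$ is $2k$, and $\alpha=0$ if $w$ has no zero. Then $\delta(r)\sim C\varepsilon^{-\alpha}$ for some $C>0$.

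**Previous proofs.** Noda and Shirai write $\delta(r)$ as a sum of residues at poles that collide on the unit circle. They prove (a) case by case, solving a quartic in radicals. For (b) they use Puiseux's theorem, an iterated Newton polygon computation, binomial sum identities, and expansions of products of root differences. For (c) they remark that the method extends, and give no formula for $C$. I know of no other proof.

Earlier, Mukeru, Mulaudzi, Nzabanita and Mpanda [MMNM] estimated $\delta(r)$ for fractional Gaussian noise. Later, Shirai [S] used Poisson integrals to find the asymptotic density of zeros along each fixed radius. Those expansions are not uniform near the zeros of $w$, where the divergence of $\delta$ arises.

**What is new.** We derive all of Theorem 1 from a single stronger statement with a short proof. For smooth $w$, define
$$
v(\theta)=-\frac12\sum_{l\in\mathbb Z}|l|\,\overline{\gamma(l)}\,e^{il\theta}.
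$$

**Theorem 2.** Let the spectral density $w$ be $C^\infty$, with no zero of infinite order.

**(i)** If $w>0$, then $\delta(r)=C+O(\varepsilon)$, where $C=\frac1{2\pi}\int_{\mathbb T}(v/w)\,d\theta$. Moreover, $C>0$ unless $w\equiv1$.

**(ii)** Otherwise, let $\theta_1,\dots,\theta_p$ be the zeros of $w$, with $w(\theta)\sim c_j(\theta-\theta_j)^{2k_j}$ near $\theta_j$. Then
$$
v(\theta_j)=\frac1{2\pi}\int_{\mathbb T}\frac{w(\varphi)\,d\varphi}{|e^{i\varphi}-e^{i\theta_j}|^2}>0 \tag{1}
$$
and
$$
\delta(r)=\sum_{j=1}^p\ \sum_{m=1,3,\dots,2k_j-1}A_{j,m}\,\varepsilon^{-1+\frac{m}{2k_j}}+O(1),
\qquad
A_{j,1}=\frac{\big(v(\theta_j)/c_j\big)^{1/(2k_j)}}{2k_j\sin\frac{\pi}{2k_j}}. \tag{2}
$$
The remaining constants $A_{j,m}$ are given by (8) below.

Step 1 of the proof is known [MMNM, NS, S], and is rederived for completeness. The pointwise radial expansion of the Poisson integral, which contains (1), appears in [S, Proposition 4.1]. The new point is the uniform reduction (7), which follows from Harnack's inequality. After that we need only the substitution familiar from Laplace's method. No complex roots or residues appear.

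## 2. Proof of Theorem 2

### Step 1. The deficit is a mean over a circle

This step holds for any $\mu$. Summing a geometric series gives
$$
K(z):=\mathbb E|f(z)|^2=\int_{\mathbb T}\frac{d\mu(\varphi)}{|e^{i\varphi}-z|^2}. \tag{3}
$$
Hence $u(z)=(1-|z|^2)K(z)$ is the Poisson integral of $\mu$:
$$
u(re^{i\theta})=\sum_{l\in\mathbb Z}\overline{\gamma(l)}\,r^{|l|}e^{il\theta}.
$$
It is harmonic. Since $|e^{i\varphi}-z|\le2$ in (3), it satisfies the Harnack bound
$$
u(re^{i\theta})\ge\varepsilon/4. \tag{4}
$$

The counting measure of the zeros of $f$ is the distribution $\frac1{2\pi}\Delta\log|f|$. Since $f(z)/\sqrt{K(z)}$ is a standard complex Gaussian, $\mathbb E\log|f|=\frac12\log K+\text{const}$. Pairing with a test function and applying Fubini's theorem shows that the zeros have mean density $\frac1{4\pi}\Delta\log K$. This is the Edelman–Kostlan formula [EK; HKPV, §2.4]. Here it reads
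$$
\frac{\Delta\log K}{4\pi}=\frac1{\pi(1-|z|^2)^2}+\frac{\Delta\log u}{4\pi},
\qquad \Delta\log u=-\frac{|\nabla u|^2}{u^2}. \tag{5}
$$
The first term integrates to $r^2/(1-r^2)$ over $|z|<r$. By the divergence theorem,
$$
\delta(r)=\frac1{4\pi}\int_{|z|<r}\frac{|\nabla u|^2}{u^2}\,dA
=-\frac r{4\pi}\int_{\mathbb T}\frac{\partial_ru}{u}(re^{i\theta})\,d\theta. \tag{6}
$$

### Step 2. Linearize in $\varepsilon$

Put $U(\varepsilon,\theta)=u(\sqrt{1-\varepsilon}\,e^{i\theta})$. Since $\gamma$ decays faster than any power, $U$ is smooth on $[0,\frac12]\times\mathbb T$. At $\varepsilon=0$ we have $U=w$ and $\partial_\varepsilon U=v$. As $\partial_r=-2r\,\partial_\varepsilon$, formula (6) becomes
$$
\delta(r)=\frac1{2\pi}\int_{\mathbb T}\frac{(1-\varepsilon)\,\partial_\varepsilon U}{U}\,d\theta .
$$

If $w>0$, this integrand is $v/w+O(\varepsilon)$ uniformly, so $\delta(r)=C+O(\varepsilon)$. The area integral in (6) shows that $C>0$ unless $u$ is constant, that is, unless $w\equiv1$. This proves (i).

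In general, Taylor's theorem gives, uniformly in $\theta$,
$$
U=w+\varepsilon v+O(\varepsilon^2),\qquad (1-\varepsilon)\,\partial_\varepsilon U=v+O(\varepsilon).
$$
By (4), $U\ge\varepsilon/4$, and hence $w+\varepsilon v\ge\varepsilon/8$ for small $\varepsilon$. Therefore
$$
\frac{(1-\varepsilon)\,\partial_\varepsilon U}{U}-\frac{v}{w+\varepsilon v}
=\frac{O(\varepsilon)}{U}+\frac{O(\varepsilon^2)}{U\,(w+\varepsilon v)}=O(1)
$$
uniformly in $\theta$. Integrating,
$$
\boxed{\ \delta(r)=\frac1{2\pi}\int_{\mathbb T}\frac{v}{w+\varepsilon v}\,d\theta+O(1).\ } \tag{7}
$$

At a zero $\theta_j$ of $w$,
$$
v(\theta_j)=\lim_{\varepsilon\downarrow0}\frac{U(\varepsilon,\theta_j)}{\varepsilon}=\lim_{r\uparrow1}K(re^{i\theta_j}).
$$
So (1) follows from (3) by dominated convergence. The domination holds because $|e^{i\varphi}-re^{i\theta_j}|^2\ge r|e^{i\varphi}-e^{i\theta_j}|^2$ and $w$ vanishes at $\theta_j$ to order at least two.

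### Step 3. Substitute $w/v=x^{2k}$

Outside fixed neighborhoods of the zeros of $w$, the integrand in (7) stays bounded as $\varepsilon\downarrow0$. It therefore suffices to treat a small neighborhood of one zero $\theta_j$. Write $k=k_j$.

Since $v(\theta_j)>0$, we have $w/v=(\theta-\theta_j)^{2k}h(\theta)$ near $\theta_j$, where $h$ is smooth and positive and $h(\theta_j)=c_j/v(\theta_j)$. Thus
$$
x=(\theta-\theta_j)\,h(\theta)^{1/(2k)}
$$
is a smooth local coordinate, independent of $\varepsilon$, in which $w/v=x^{2k}$. For a small fixed $\eta>0$, the neighborhood $|x|\le\eta$ contributes to (7) exactly
$$
\frac1{2\pi}\int_{-\eta}^{\eta}\frac{\theta'(x)\,dx}{x^{2k}+\varepsilon}.
$$
Expand
$$
\theta'(x)=\sum_{m=1}^{2k}\beta_{j,m}\,x^{m-1}+O(x^{2k}),\qquad \beta_{j,1}=\big(v(\theta_j)/c_j\big)^{1/(2k)}.
$$
The remainder contributes $O(1)$. The terms with even $m$ are odd functions of $x$ and contribute $0$.

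For odd $m\le2k-1$, extending the integral to $\mathbb R$ costs $O(1)$, because $|x|^{m-1-2k}$ is integrable on $|x|>\eta$. Scaling $x$ by $\varepsilon^{1/(2k)}$ and using Euler's beta integral gives
$$
\frac1{2\pi}\int_{\mathbb R}\frac{x^{m-1}\,dx}{x^{2k}+\varepsilon}=\frac{\varepsilon^{-1+\frac m{2k}}}{2k\sin\frac{m\pi}{2k}}.
$$
Summing over the zeros proves (2), with
$$
A_{j,m}=\frac{\beta_{j,m}}{2k_j\sin\frac{m\pi}{2k_j}}. \tag{8}
$$
This completes the proof of Theorem 2. ∎

## 3. Proof of Theorem 1

It remains only to read off the constants.

**Part (c).** If $w>0$, use Theorem 2(i). Otherwise (2) gives the claim with
$$C=\sum_{j:\,k_j=k}A_{j,1}>0.$$

**Part (b).** The only zero is $\theta_1=\pi$, with $k_1=n$ and $c_1=1/\binom{2n}n$. By (1),
$$
\frac{v(\pi)}{c_1}=\frac1{2\pi}\int_{\mathbb T}|1+e^{i\varphi}|^{2n-2}\,d\varphi=\binom{2n-2}{n-1}.
$$
So the term $m=1$ of (2) is the stated main term. The other terms have $m\ge3$. The total error is therefore $O(\varepsilon^{-1+3/(2n)})$ if $n\ge2$, and $O(1)$ if $n=1$.

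**Part (a).** The rotation $\theta\mapsto\theta+\pi$ changes the sign of $a$ and preserves (6), so assume $a\ge0$. With $t=\cos\theta$,
$$
w=1-2b+2at+4bt^2,\qquad v=2b-t(a+4bt).
$$
By (2), each double zero contributes $\frac12\sqrt{v(\theta_j)/c_j}\;\varepsilon^{-1/2}+O(1)$.

**(I)** Here $a^2=4b(1-2b)$, so $w=4b(t-t_0)^2$ with $t_0=-a/(4b)$. Since $4b(1-t_0^2)=6b-1>0$, there are two double zeros, $\pm\arccos t_0$. At each, $c_j=6b-1$ and $v(\theta_j)=2b$. Adding the two contributions gives (I).

**(II)** Here $a=b+\frac12$, so $w=(1+t)(1-2b+4bt)$. The second factor is affine in $t$, with value $1-6b>0$ at $t=-1$ and $1+2b\ge0$ at $t=1$. Thus $\pi$ is a double zero, with
$$c_1=\frac{1-6b}2,\qquad v(\pi)=\frac{1-2b}2.$$
For $b>-\frac12$ it is the only zero. For $b=-\frac12$, both $w$ and $v$ are $\pi$-periodic, and the second zero at $0$ contributes the same amount.

**(III)** This is part (b) with $n=2$. The constant is $2^{1/4}/(4\sin\frac\pi4)=2^{-5/4}$.

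**(IV)** An interior point satisfies $(\lambda a,\lambda b)\in\mathcal P$ for some $\lambda>1$. This means $1+\lambda(w-1)\ge0$, so $w\ge1-1/\lambda>0$. Apply Theorem 2(i). ∎

## 4. Complements

**The three corrections are necessary.** Take $w=1\pm\cos q\theta$ with $q$ a positive integer. Then $u=1\pm r^q\cos q\theta$ and $r\,\partial_ru=q(u-1)$. So (6) gives the exact formula
$$
\delta(r)=\frac q{4\pi}\int_{\mathbb T}\Big(\frac1u-1\Big)\,d\theta=\frac q2\left(\frac1{\sqrt{1-r^{2q}}}-1\right).
$$

1. The choice $w=1-\cos2\theta$ is the endpoint $(a,b)=(0,-\frac12)$ of (II). It gives $\delta(r)\sim2^{-1/2}\varepsilon^{-1/2}$, whereas [NS, Theorem 1.1(II)] states the constant $2^{-3/2}$.
2. The choice $w=1+\cos\theta$ is the case $n=1$ of (b). It gives $\delta(r)=\frac12\varepsilon^{-1/2}-\frac12$. So the error term of [NS, Theorem 1.3], which would be $O(\varepsilon^{1/2})$, fails for $n=1$.
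3. For $w\equiv1$ we have $\delta\equiv0$. This case must be excluded from the positivity claim in [NS, Corollary 1.5].

**The comparison theorem.** The one remaining theorem of Noda and Shirai [NS, Theorem 1.2] follows from (5), as in their paper. For every $\mu$, the expected number of zeros in a domain $D$ of the unit disk is at most its value for independent coefficients. If the two values are finite and equal, then $\nabla u=0$ on $D$. The harmonic function $u$ is then constant, so $\gamma(l)=0$ for all $l\ne0$ and the coefficients are independent.

**The error order in (III) is attained.** Take $a=2/3$ and put $s=\theta-\pi$. Then
$$
6w=\big(2\sin\tfrac s2\big)^4=s^4\big(1-\tfrac16s^2+O(s^4)\big),\qquad
6v=4\cos s-2\cos2s=2\big(1+s^2+O(s^4)\big).
$$
Hence $x=2^{-1/4}s\big(1-\frac7{24}s^2+O(s^4)\big)$, and inverting gives $\beta_{1,3}=\frac78\,2^{3/4}$. By (2) and (8),
$$
\delta(r)=2^{-5/4}\varepsilon^{-3/4}+7\cdot2^{-15/4}\varepsilon^{-1/4}+O(1).
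$$
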